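\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{1.5\parindent}%
  \setlength{\labelsep}{.5\parindent}\setlength{\leftmargin}{2\parindent}%
  \setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\gm}{\mathfrak{m}}
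\newcommand{\e}{\epsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\END}{\overline{\operatorname{End}}{}}
\newcommand{\Mbar}{\overline{\mathcal{M}}{}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nL}{\textup{nL}}

\begin{document}

\title[Existence and Dimension of Portrait Moduli Spaces]
{A Short Proof of the Existence and Dimension Theorem for Portrait Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle and Silverman constructed a moduli space $\mathcal{M}_d^N[\mathcal{P}]$
over $\mathbb{Z}$ for degree $d$ endomorphisms of $\mathbb{P}^N$ with marked
points that model a portrait $\mathcal{P}$. They computed its dimension when
$\mathcal{P}$ is unweighted, and also, away from flexible Latt\`es maps, when
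$N=1$. We give a short proof of these results. Existence comes from one weight
inequality, the unweighted formula from comparing degrees on a curve, and the
weighted formula from two applications of the residue theorem to the defining
equations. No rigidity or transversality theorem is quoted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section:intro}

The aim of this paper is to give a short proof of the main theorem of Doyle and
Silverman~\cite{DS} on moduli spaces of dynamical systems with marked points.
Let $\End_d^N$ be the scheme of degree~$d$ endomorphisms of~$\PP^N$, and let
$\Mcal_d^N$ be its quotient by conjugation. A \emph{portrait}
$\Pcal=(\Vcal^\circ,\Vcal,\Phi,\e)$ consists of finite sets
$\Vcal^\circ\subseteq\Vcal$, a map $\Phi:\Vcal^\circ\to\Vcal$, and weights
$\e:\Vcal^\circ\to\ZZ_{\ge1}$. It is \emph{unweighted} if all weights equal~$1$.
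A \emph{model} for~$\Pcal$ is an endomorphism~$f$ together with distinct points
$(P_v)_{v\in\Vcal}$ such that, for each $v\in\Vcal^\circ$, the map~$f$
sends~$P_v$ to~$P_{\Phi(v)}$ with multiplicity at least~$\e(v)$.

For instance, an unweighted $n$-cycle asks for a point of exact period~$n$,
and for $N=1$ a fixed vertex of weight~$d$ asks that~$f$ be conjugate to a
polynomial. When $\Pcal$ is unweighted or $N=1$, counting unknowns and equations
suggests that models up to conjugacy form a space of dimension
\[
  \delta(\Pcal):=\dim\Mcal_d^N\otimes\QQ+N\cdot\#(\Vcal\smallsetminus\Vcal^\circ)
  -\sum_{v\in\Vcal^\circ}\bigl(\e(v)-1\bigr).
\]

\begin{theorem}[Doyle--Silverman]
\label{theorem:main}
Fix $N\ge1$, $d\ge2$, and a portrait~$\Pcal$.
\begin{parts}
\Part{(a)}
Conjugacy classes of models for~$\Pcal$ have a coarse moduli space
$\Mcal_d^N[\Pcal]$. It is a quasi-projective $\ZZ$-scheme and a geometric
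quotient by~$\SL_{N+1}$; see Theorem~$\ref{theorem:moduli}$.
\Part{(b)}
If~$\Pcal$ is unweighted and~$k$ is an algebraically closed field, then every
irreducible component of $\Mcal_d^N[\Pcal]\otimes k$ has
dimension~$\delta(\Pcal)$; see Theorem~$\ref{theorem:unweighted}$.
\Part{(c)}
Suppose that $N=1$ and $\Mcal_d^1[\Pcal]\otimes\QQ\ne\emptyset$. Let
$\Mcal_d^1[\Pcal]^\nL\subseteq\Mcal_d^1[\Pcal]\otimes\CC$ be the locus where~$f$
is not a flexible Latt\`es map. Then this locus is non-empty, and the moduli
space has dimension~$\delta(\Pcal)$ at each of its points; see
Theorem~$\ref{theorem:weighted}$.
\end{parts}
\end{theorem}

This is \cite[Theorem~1.1]{DS}, with the meaning of ``expected dimension''
taken from \cite[Theorems~14.2 and~15.7]{DS}.\footnote{Numbered references
to~\cite{DS} are to the arXiv version of December 2018.} The Latt\`es exception
cannot be dropped. The critical orbits of a flexible Latt\`es map form a
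portrait with $\delta(\Pcal)=0$, and this portrait has a one-parameter family of
non-conjugate models.

The proof gives slightly more than the original. Part~(b) holds in every
characteristic and for every component. In~(c) the parameter space turns out to
be smooth at all non-Latt\`es points. We also verify that
$\Mcal_d^1[\Pcal]^\nL$ is non-empty, a fact that is used without proof
in~\cite[Section~15]{DS}. The combinatorial criterion for an unweighted portrait
to have a model \cite[Theorem~14.2(f)]{DS} is not part of
Theorem~\ref{theorem:main}, and we neither use nor reprove it.

The main simplification is in~(c). We keep every marked point as an unknown and
differentiate the conditions that define a model. No iterate of~$f$ occurs in
them, so there are no orbit relations to select. A linear dependence among the
differentials is encoded by one rational function. Evaluating the dependence on
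two explicit kinds of tangent vector produces an invariant quadratic
differential, and only a flexible Latt\`es map has one. Apart from textbook
algebraic geometry and complex analysis, the only result quoted in the proof is
the basic theorem of geometric invariant theory, stated as
Theorem~\ref{theorem:GIT}.

Here is the plan of the paper. Section~\ref{section:earlier} compares our
arguments with earlier ones. Section~\ref{section:parameter} sets up the
parameter space of models, and Section~\ref{section:moduli} forms its quotient.
The dimension is computed in Section~\ref{section:unweighted} for unweighted
portraits and in Section~\ref{section:weighted} for weighted portraits
on~$\PP^1$.

\section{Earlier Results}
\label{section:earlier}

In this section we indicate where our ingredients come from. Moduli spaces of
endomorphisms have been constructed by geometric invariant theory in the
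following settings, among others:
\begin{itemize}
\item Maps of $\PP^1$: Silverman~\cite{Silverman}.
\item Maps of $\PP^N$: Levy~\cite{Levy}, Petsche--Szpiro--Tepper~\cite{PST}.
\item Maps of $\PP^N$ with a portrait: Doyle--Silverman~\cite{DS}.
\item Linear maps with marked points: Weinreich~\cite{Weinreich}.
\end{itemize}
For recent work on the geometry of particular portrait moduli spaces, see
Diaz~\cite{Diaz}.

Our parameter space is that of \cite[Section~7]{DS}, with its determinantal
conditions written as Fitting ideals. Lemma~\ref{lemma:stable} is the stability
assertion of \cite[Corollary~8.3]{DS} for the sheaves $\Ocal(m,1,\ldots,1)$, and
we test stability on the same monomial as they do. They deduce it from a finer
criterion involving flags of linear subspaces and then transfer stability along
a finite map. Neither step is needed to construct the moduli space.

For unweighted portraits, the proof in \cite[Section~14]{DS} counts the
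preperiodic points of the generic endomorphism, using theorems of Hutz and
Fakhruddin. We use only Krull's height theorem and the finiteness of a
projection. This finiteness is \cite[Theorem~9.1(a)]{DS}, and we give it a
shorter proof.

For weighted portraits, the proof in \cite[Section~15]{DS} reduces to critically
generated portraits, builds a minimal list of critical orbit relations, and
shows that the list implies all other relations. It then quotes two results of
Levin, Shen, and van Strien~\cite{LSvS}, one on the spaces of maps with
prescribed critical multiplicities and one on the transversality of critical
relations inside these spaces. Proposition~\ref{proposition:jacobian} and
Lemma~\ref{lemma:contraction} replace all of this.

The underlying principle, that a failure of transversality yields an invariant
quadratic differential, is not ours. It goes back to Thurston and
Douady--Hubbard~\cite{DH}, and it was developed by Epstein, Levin, Tsujii, and
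others; see~\cite{EpsteinFS,EpsteinT} and the history in~\cite{LSvS}. The Cauchy
kernel that we use as a test function is a standard tool there.
Lemma~\ref{lemma:contraction} is the classical infinitesimal form of Thurston
rigidity, and we include the usual argument in full;
compare~\cite{DH,EpsteinFS}. Nearest to our approach is Epstein's theorem on the
smoothness of deformation spaces~\cite{BCT,EpsteinT}, which also works with
marked sets rather than iterates. Those spaces lie in Teichm\"uller space and
keep all local degrees fixed, whereas the weights of a portrait are only lower
bounds. Our contribution is the direct computation on the parameter space, which
needs neither Teichm\"uller theory nor a stratification by local degrees.

\section{The Parameter Space $\End_d^N[\Pcal]$}
\label{section:parameter}

In this section we describe the scheme whose points are the models for~$\Pcal$.
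Listing the coefficients of $f=[f_0,\ldots,f_N]$ makes $\End_d^N$ an open
subscheme of~$\PP^M_\ZZ$, where $M=(N+1)\binom{N+d}{d}-1$. The group
$G:=\SL_{N+1}$ acts on $\PP^M\times(\PP^N)^\Vcal$ by
\[
  \varphi\cdot\bigl(f,(P_v)\bigr)
  =\bigl(\varphi\circ f\circ\varphi^{-1},(\varphi(P_v))\bigr).
\]
For a geometric point $(f,P)\in\End_d^N\times\PP^N$, the \emph{multiplicity}
$e_f(P)$ is the dimension of the local algebra
$A=\Ocal_P/f^*(\gm_{f(P)})\Ocal_P$. If~$\gm$ is the maximal ideal of~$A$, then
\begin{equation}
  \label{eqn:nakayama}
  e_f(P)\ge j\quad\Longleftrightarrow\quad\dim A/\gm^j\ge j.
\end{equation}
Indeed, by Nakayama's lemma, either $\gm^j=0$ or the chain
$A\supset\gm\supset\cdots\supset\gm^j$ is strictly decreasing.

Let~$T$ be a scheme, let $f\in\End_d^N(T)$, and let $(P_v)_{v\in\Vcal}$ be
disjoint sections of~$\PP^N_T$ with $f\circ P_v=P_{\Phi(v)}$ for
$v\in\Vcal^\circ$. Intersect $f^{-1}(P_{\Phi(v)})$ with the subscheme defined by
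the $j$th power of the ideal of~$P_v$. The intersection is finite over~$T$, and
we write~$\Fcal_{v,j}$ for the direct image on~$T$ of its structure sheaf. The
geometric fibers of~$\Fcal_{v,j}$ are the algebras $A/\gm^j$ above.

\begin{definition}
\label{definition:family}
We call $\bigl(f,(P_v)\bigr)$ a \emph{family of models} for~$\Pcal$ over~$T$ if
the Fitting ideals $\Fit_{j-1}(\Fcal_{v,j})$ are zero for all $v\in\Vcal^\circ$
and $1\le j\le\e(v)$.\footnote{The construction in~\cite{DS} uses only
$j=\e(v)$. Including the smaller~$j$ does not change the geometric points, and
it makes functoriality in~$\Pcal$ evident.}
\end{definition}

The ideal $\Fit_{j-1}$ vanishes at a point exactly when the fiber has dimension
at least~$j$. So by~\eqref{eqn:nakayama}, for reduced~$T$ the definition says
that every geometric fiber is a model. The conditions commute with base change
and do not depend on coordinates. Hence families of models are represented by a
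$G$-invariant locally closed subscheme
\[
  \End_d^N[\Pcal]\subseteq\End_d^N\times(\PP^N)^\Vcal .
\]

We need the equations in two cases. If $\e(v)=1$, then $\Fcal_{v,1}=\Ocal_T$,
and the only condition at~$v$ is $f(P_v)=P_{\Phi(v)}$. If $N=1$ and the marked
points have affine coordinates~$p_v$, then $\Fcal_{v,j}$ is the cokernel of
multiplication by $f(p_v+t)-p_{\Phi(v)}$ on $\Ocal_T[t]/(t^j)$, and $\Fit_{j-1}$
is generated by the entries of this $j\times j$ matrix. So the conditions at~$v$
are the~$\e(v)$ equations
\begin{equation}
  \label{eqn:portrait}
  f(p_v+t)-p_{\Phi(v)}\equiv0\pmod{t^{\e(v)}}.
\end{equation}

\section{The Moduli Space $\Mcal_d^N[\Pcal]$}
\label{section:moduli}

In this section we prove Theorem~\ref{theorem:main}(a), together with the
supplements that accompany it in \cite[Theorem~10.1]{DS}. Let $\END_d^N[\Pcal]$
be the scheme-theoretic closure of $\End_d^N[\Pcal]$ in
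$\End_d^N\times(\PP^N)^\Vcal$.

\begin{theorem}
\label{theorem:moduli}
There is a geometric quotient
\[
  \pi:\End_d^N[\Pcal]\longrightarrow\Mcal_d^N[\Pcal]
\]
by~$G$, quasi-projective over~$\ZZ$, with the following properties\textup:
\begin{parts}
\Part{(a)}
It is a coarse moduli space for families of models up to conjugacy.
\Part{(b)}
Over an algebraically closed field, the dimension of $\Mcal_d^N[\Pcal]$
at~$\pi(x)$ is the dimension of $\End_d^N[\Pcal]$ at~$x$ minus~$\dim G$.
\Part{(c)}
It is open in a geometric quotient $\Mbar_d^N[\Pcal]$ of $\END_d^N[\Pcal]$, and
the latter quotient is proper over~$\Mcal_d^N$.
\Part{(d)}
An injection of portraits $\Pcal_1\to\Pcal_2$ that preserves arrows and does not
decrease weights induces a morphism $\Mcal_d^N[\Pcal_2]\to\Mcal_d^N[\Pcal_1]$.
\end{parts}
\end{theorem}

We use the following form of geometric invariant theory. Part~(a) is
\cite[Theorem~2.1 and Appendix~2A]{GIT}. Part~(b) is \cite[Theorem~4]{Seshadri}
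applied to the closure of~$U$; for the assertion about base change, see
\cite[Main Theorem~(1)]{Alper}.

\begin{theorem}[Mumford, Seshadri]
\label{theorem:GIT}
Let $G$ act linearly on~$\PP^r_\ZZ$.
\begin{parts}
\Part{(a)}
A geometric point is stable if and only if, for each non-trivial one-parameter
subgroup of~$G$, it has a non-zero eigencoordinate of negative weight. Stable
points have finite stabilizers.
\Part{(b)}
Let $U\subseteq\PP^r_\ZZ$ be an invariant locally closed subscheme whose
geometric points are stable. Then there is a geometric quotient $U\to U/G$, with
$U/G$ quasi-projective over~$\ZZ$. It is a categorical quotient, its geometric
fibers are the orbits, and invariant open subschemes descend to open subschemes.
After any base change it is surjective and sends invariant closed sets to closed
sets.
\end{parts}
\end{theorem}

\begin{lemma}
\label{lemma:stable}
If $m(d-1)>n$, then every geometric point of $\End_d^N\times(\PP^N)^n$ is stable
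for the embedding of $\PP^M\times(\PP^N)^n$ given by $\Ocal(m,1,\ldots,1)$.
\end{lemma}

\begin{proof}
In suitable coordinates, a non-trivial one-parameter subgroup is
$\diag(t^{k_0},\ldots,t^{k_N})$ with $k_0=\max k_i>0$. Since~$f$ is defined at
$[1,0,\ldots,0]$, some~$f_i$ has a non-zero coefficient~$c$ of~$x_0^d$. Its
weight is $k_i-dk_0\le-(d-1)k_0$. Each marked point has a non-zero coordinate,
of weight at most~$k_0$. The product of~$c^m$ with these~$n$ coordinates is a
non-zero eigencoordinate of weight at most $\bigl(n-m(d-1)\bigr)k_0<0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:moduli}$]
By Lemma~\ref{lemma:stable} with $n=\#\Vcal$, Theorem~\ref{theorem:GIT}(b)
applies to $\END_d^N[\Pcal]$ and to its open subscheme $\End_d^N[\Pcal]$. This
gives both quotients and the open immersion between them. The empty portrait
gives~$\Mcal_d^N$.

(a)\enspace A natural transformation from the functor
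$T\mapsto\End_d^N[\Pcal](T)/\PGL_{N+1}(T)$ to a scheme is the same as a
$\PGL_{N+1}$-invariant morphism from $\End_d^N[\Pcal]$. Since $G\to\PGL_{N+1}$
is faithfully flat, this is the same as a $G$-invariant morphism, and such a
morphism factors uniquely through~$\pi$. The geometric fibers of~$\pi$ are the
conjugacy classes.

(b)\enspace Since~$G$ is connected, the irreducible components of
$\End_d^N[\Pcal]$ are invariant. They are therefore the full preimages of their
images, which are closed and are the components of $\Mcal_d^N[\Pcal]$. Every
fiber of~$\pi$ has dimension~$\dim G$.

(c)\enspace The map $\END_d^N[\Pcal]\to\End_d^N$ is proper and equivariant. So
after any base change on~$\Mcal_d^N$, invariant closed subsets of
$\END_d^N[\Pcal]$ have closed image in the base. Thus
$\Mbar_d^N[\Pcal]\to\Mcal_d^N$ is universally closed. It is also separated and
of finite type.

(d)\enspace Forgetting marked points gives an equivariant morphism of parameter
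spaces, which descends to the categorical quotients.
\end{proof}

\begin{remark}
Categorical quotients are unique, so these spaces depend neither on~$m$ nor on
the choice of a linearization for which the models are stable. In particular, it
does not matter that~\cite{DS} uses a different sheaf.
\end{remark}

\section{The Dimension of $\Mcal_d^N[\Pcal]$ for Unweighted Portraits}
\label{section:unweighted}

In this section we work over an algebraically closed field of any
characteristic, and we write $\Scal=\Vcal\smallsetminus\Vcal^\circ$.

\begin{theorem}
\label{theorem:unweighted}
Let~$\Pcal$ be unweighted. Every irreducible component of $\End_d^N[\Pcal]$ has
dimension $M+N\cdot\#\Scal$, and its closure in $\End_d^N\times(\PP^N)^\Vcal$ is
finite and surjective over $\End_d^N\times(\PP^N)^\Scal$. Every irreducible
component of $\Mcal_d^N[\Pcal]$ has dimension~$\delta(\Pcal)$.
\end{theorem}

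\begin{proof}
The equations $f(P_v)=P_{\Phi(v)}$ for $v\in\Vcal^\circ$ define a closed
subscheme $W\subseteq\End_d^N\times(\PP^N)^\Vcal$, in which $\End_d^N[\Pcal]$ is
open. Locally there are $N\cdot\#\Vcal^\circ$ equations, so by Krull's theorem
every component of~$W$ has dimension at least $M+N\cdot\#\Scal$.

The projection $W\to\End_d^N\times(\PP^N)^\Scal$ is proper. Suppose that a fiber
contains a complete curve~$C$, and let~$c_v$ be the degree on~$C$ of the
pullback of~$\Ocal(1)$ from the $v$th factor. Then
\[
  c_v=0\quad\text{for $v\in\Scal$},\qquad
  c_{\Phi(v)}=d\cdot c_v\quad\text{for $v\in\Vcal^\circ$}.
\]
The largest~$c_v$ is positive, so it belongs to some $v\in\Vcal^\circ$, and then
$c_{\Phi(v)}$ is larger still. This contradiction shows that the projection is
finite. Its target is irreducible of dimension $M+N\cdot\#\Scal$, so every
component of~$W$ has exactly this dimension and maps onto the target. The last
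assertion follows from Theorem~\ref{theorem:moduli}(b).
\end{proof}

\section{The Dimension of $\Mcal_d^1[\Pcal]$ for Weighted Portraits}
\label{section:weighted}

In this section the weights are arbitrary, and we adopt the following
convention:
\begin{center}
\framebox{$N=1$, and the base field is~$\CC$.}
\end{center}

\begin{definition}
A rational map~$f$ is a \emph{flexible Latt\`es map} if
\begin{equation}
  \label{eqn:lattes}
  f\bigl(\theta(u)\bigr)=\theta(au+b),
\end{equation}
where~$\theta$ is an even elliptic function of order~$2$ with period
lattice~$\Lambda$, and where $a\in\ZZ$ and $2b\in\Lambda$; see~\cite{Milnor}.
\end{definition}

\begin{theorem}
\label{theorem:weighted}
Let $\Pcal$ be a portrait that has a model of degree~$d$.
\begin{parts}
\Part{(a)}
At every model whose map is not a flexible Latt\`es map, the scheme
$\End_d^1[\Pcal]$ is smooth of dimension $\delta(\Pcal)+3$, and
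$\Mcal_d^1[\Pcal]$ has dimension~$\delta(\Pcal)$.
\Part{(b)}
At least one such model exists.
\end{parts}
\end{theorem}

\subsection{Differentiating the Portrait Equations}

Fix a model, and choose the coordinate~$z$ so that~$\infty$ is neither a marked
point nor a fixed point. The marked points are then numbers $p_v\in\CC$, and
$f=g/h$ for coprime polynomials with $\deg g\le\deg h=d$. Note that
$h(p_v)\ne0$ for $v\in\Vcal^\circ$.

\begin{proposition}
\label{proposition:jacobian}
Suppose that the differentials of the equations~\eqref{eqn:portrait}, taken over
all $v\in\Vcal^\circ$, are linearly dependent at this model. Then there is a
rational function $Q\ne0$ with at most simple poles such that $Q(z)=O(z^{-4})$
at~$\infty$ and
\begin{equation}
  \label{eqn:invariant}
  Q(w)=\sum_{f(z)=w}\frac{Q(z)}{f'(z)^2}
  \qquad\text{for all but finitely many $w$.}
\end{equation}
\end{proposition}

\begin{proof}
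A tangent vector to $\End_d^1\times(\PP^1)^\Vcal$ consists of numbers~$\dot p_v$
and a function $\dot f=(\dot gh-g\dot h)/h^2$, where $\dot g$ and~$\dot h$ are
polynomials of degree at most~$d$. The kernel of
$(\dot g,\dot h)\mapsto\dot gh-g\dot h$ is the line through $(g,h)$, so the
numerator of~$\dot f$ can be any polynomial of degree at most~$2d$. The
differential of~\eqref{eqn:portrait} sends this vector to
\[
  \dot f+\dot p_vf'-\dot p_{\Phi(v)}\quad\text{modulo $(z-p_v)^{\e(v)}$}.
\]

Since $h(p_v)\ne0$, every linear form on germs~$\phi$ modulo $(z-p_v)^{\e(v)}$
can be written as $\phi\mapsto\Res_{p_v}(r_vh^2\phi\,dz)$, where~$r_v$ is a polar
part at~$p_v$ of order at most~$\e(v)$. Adding the polar parts, we see that a
linear dependence is a rational function $r\ne0$, vanishing at~$\infty$, with a
pole of order at most~$\e(v)$ at each~$p_v$ for $v\in\Vcal^\circ$ and no other
poles, such that
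\begin{equation}
  \label{eqn:dependence}
  \sum_{v\in\Vcal^\circ}\Res_{z=p_v}\,
  rh^2\bigl(\dot f+\dot p_vf'-\dot p_{\Phi(v)}\bigr)\,dz=0
\end{equation}
for every tangent vector. We set
\[
  Q:=rh^2f'=r\cdot(g'h-gh')\ne0.
\]
Since~$f'$ vanishes to order at least $\e(v)-1$ at~$p_v$, the poles of~$Q$ are
simple. The other two properties come from two choices of tangent vector.

\smallskip\noindent\textbf{Moving the map.}\enspace
Take all $\dot p_v=0$ and $\dot f=z^j/h^2$, where $0\le j\le2d$.
By~\eqref{eqn:dependence} and the residue theorem, $rz^j\,dz$ has residue~$0$
at~$\infty$ for each such~$j$. Hence $r=O(z^{-2d-2})$. As
$\deg(g'h-gh')\le2d-2$, we get $Q=O(z^{-4})$.

\smallskip\noindent\textbf{Moving the points.}\enspace
Let $w\in\CC$ be different from the marked points, the fixed points, the
critical values, and~$f(\infty)$. Take $\dot f=0$ and $\dot p_v=1/(w-p_v)$ for
all $v\in\Vcal$. Modulo $(z-p_v)^{\e(v)}$ we have $f\equiv p_{\Phi(v)}$ and
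$(z-p_v)f'\equiv0$, so
\[
  \dot p_vf'-\dot p_{\Phi(v)}\equiv\frac{f'(z)}{w-z}-\frac{1}{w-f(z)}.
\]
Thus~\eqref{eqn:dependence} says that the residues at the points~$p_v$,
$v\in\Vcal^\circ$, of
\[
  rh^2\left(\frac{f'}{w-z}-\frac{1}{w-f}\right)dz
  =\left(\frac{Q}{w-z}-\frac{rh^3}{wh-g}\right)dz
\]
add up to~$0$. This form is $O(z^{-2})\,dz$ at~$\infty$, so it is regular there.
Its remaining residues are $-Q(w)$ at~$w$ and $Q(z)/f'(z)^2$ at each
$z\in f^{-1}(w)$. The residue theorem gives~\eqref{eqn:invariant}.
\end{proof}

\subsection{Invariant Quadratic Differentials}

The next lemma is classical; see Section~\ref{section:earlier}.

\begin{lemma}
\label{lemma:contraction}
If a function~$Q$ as in Proposition~$\ref{proposition:jacobian}$ exists,
then~$f$ is a flexible Latt\`es map.
\end{lemma}

\begin{proof}
The function~$|Q|$ is integrable for area measure on~$\CC$.
By~\eqref{eqn:invariant} and a change of variables,
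\[
  \int_\CC|Q(w)|\,dA(w)
  \le\int_\CC\sum_{f(z)=w}\frac{|Q(z)|}{|f'(z)|^2}\,dA(w)
  =\int_\CC|Q(z)|\,dA(z).
\]
So for almost all~$w$ the triangle inequality is an equality, and each term
of~\eqref{eqn:invariant} is a real multiple of~$Q(w)$. The rational function
$Q/\bigl((Q\circ f)f'^2\bigr)$ is therefore real almost everywhere, hence
constant, and by~\eqref{eqn:invariant} the constant is~$1/d$. In terms of the
quadratic differential $q=Q(z)\,dz^2$, this says that
\[
  f^*q=d\cdot q.
\]

Put $\mu(x)=2+\ord_xq$ for $x\in\PP^1$, so that $\mu(x)=e_f(x)\mu(f(x))$. The
set $Z=\{\mu\ge3\}$ of zeros of~$q$ then contains $f^{-1}(Z)$, and
\[
  \sum_{x\in Z}\mu(x)\ge\sum_{x\in f^{-1}(Z)}\mu(x)=d\sum_{y\in Z}\mu(y).
\]
Hence~$Z$ is empty, and $1/Q$ is a quartic polynomial with distinct roots.
Uniformize the genus one curve $y^2=1/Q(z)$ as $\CC/\Lambda$, with $du=dz/y$ and
with the origin at a ramification point of~$z$. Then $z=\theta(u)$ is an even
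elliptic function of order~$2$, and $\theta^*q=du^2$.

On a suitable small disk we can write $f\circ\theta=\theta\circ L$ with~$L$
holomorphic. Pulling back~$q$ gives $L'(u)^2=d$, so $L(u)=au+b$ with
$a=\pm\sqrt d$. By analytic continuation, \eqref{eqn:lattes} holds on all
of~$\CC$. Its left side is $\Lambda$-periodic and even, which gives
$a\Lambda\subseteq\Lambda$ and $2b\in\Lambda$. Finally, a real number~$a$ with
$a\Lambda\subseteq\Lambda$ is an integer.
\end{proof}

\subsection{Existence of Non-Latt\`es Models}

The dimension calculation is now complete. To see that it is not vacuous, we
imitate a flexible Latt\`es map by one that comes from complex multiplication.
Such maps are well known; see~\cite{Milnor}.

\begin{lemma}
\label{lemma:rigid}
Let~$f$ be a flexible Latt\`es map of degree~$d$. There are a map~$\tilde f$ of
degree~$d$ that is not a flexible Latt\`es map and a bijection~$\iota$ of the
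set $\PP^1(\CC)$ such that $\tilde f\circ\iota=\iota\circ f$ and
$e_{\tilde f}\circ\iota=e_f$.
\end{lemma}

\begin{proof}
Write~$f$ as in~\eqref{eqn:lattes}, with $a\ge2$ and $d=a^2$. Let
\[
  \tau=\sqrt{1-a},\qquad\tilde\Lambda=\ZZ[\tau],\qquad
  \tilde a=(1+\tau)^2=2-a+2\tau.
\]
Then $\tilde a\notin\RR$, $|\tilde a|=a$, and
$\tilde a\equiv a\pmod{2\tilde\Lambda}$. Choose a group isomorphism
$\frac12\Lambda/\Lambda\cong\frac12\tilde\Lambda/\tilde\Lambda$, and
let~$\tilde b$ correspond to~$b$. With~$\wp$ the Weierstrass function
of~$\tilde\Lambda$, the formula $\tilde f(\wp(u))=\wp(\tilde au+\tilde b)$
defines a map of degree $|\tilde a|^2=d$. The sets $B=\theta(\frac12\Lambda)$
and $\tilde B=\wp(\frac12\tilde\Lambda)$ are forward invariant, and our
isomorphism gives a bijection $\iota:B\to\tilde B$ that conjugates~$f$
to~$\tilde f$.

Since~$\theta$ has local degree~$2$ over~$B$ and~$1$ elsewhere,
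\eqref{eqn:lattes} gives two facts. They hold equally for~$\tilde f$,
$\tilde B$, and~$\tilde a$.
\begin{parts}
\Part{(1)}
$e_f(x)=2$ if $x\notin B$ and $f(x)\in B$, and $e_f(x)=1$ otherwise.
\Part{(2)}
A fixed point of~$f^n$ has multiplier~$a^{2n}$ if it lies in~$B$, and $\pm a^n$
otherwise.
\end{parts}
No multiplier is~$1$, so $f^n$ and~$\tilde f^n$ each have $d^n+1$ distinct fixed
points. In particular, $\tilde f$ has a fixed point outside the four-point
set~$\tilde B$. Its multiplier $\pm\tilde a$ is not real, so by~(2) the
map~$\tilde f$ is not a flexible Latt\`es map.

It remains to extend~$\iota$ to a conjugacy on $\PP^1(\CC)$. By~(1), any such
extension preserves multiplicities. The two maps have equally many cycles of
each length, so~$\iota$ extends to the union~$S_0$ of~$B$ and the periodic
points. Suppose that it has been extended to a bijection from
$S_n=f^{-n}(S_0)$ onto the corresponding set for~$\tilde f$, and let $y\in S_n$.
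The fibers $f^{-1}(y)$ and $\tilde f^{-1}(\iota(y))$ both have total
multiplicity~$d$. Their points not yet matched all have multiplicity~$2$ if
$y\in B$, and all have multiplicity~$1$ otherwise, so they are equal in number.
Matching them extends~$\iota$ to~$S_{n+1}$, and by induction to all preperiodic
points.

For either map, the other points form continuum many grand orbits. By~(1), each
is a tree in which every vertex has one image and~$d$ preimages. All such trees
are isomorphic, so we may match these as well.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:weighted}}

\begin{proof}
(a)\enspace By Proposition~\ref{proposition:jacobian} and
Lemma~\ref{lemma:contraction}, the equations~\eqref{eqn:portrait} have
independent differentials at the given model. So $\End_d^1[\Pcal]$ is smooth
there, of dimension
\[
  2d+1+\#\Vcal-\sum_{v\in\Vcal^\circ}\e(v)=\delta(\Pcal)+3.
\]
Theorem~\ref{theorem:moduli}(b) gives the dimension of $\Mcal_d^1[\Pcal]$.

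(b)\enspace If $\bigl(f,(P_v)\bigr)$ is a model and~$f$ is a flexible Latt\`es
map, then Lemma~\ref{lemma:rigid} supplies the required model
$\bigl(\tilde f,(\iota(P_v))\bigr)$.
\end{proof}

If $\Mcal_d^1[\Pcal]\otimes\QQ$ is non-empty, then it has a complex point,
so~$\Pcal$ has a model over~$\CC$. Theorem~\ref{theorem:weighted} therefore
gives Theorem~\ref{theorem:main}(c), and the proof of
Theorem~\ref{theorem:main} is complete.

\end{document}
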